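# Symmetries Determine the Quantum Speed Limit in Quantum Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetry of the control Hamiltonians can only be broken by the drift, and this limits how fast a quantum gate can be implemented. Known speed limits of this kind use symmetries on one or two copies of the system and are in general not tight. We prove that symmetries on $k$ copies determine the minimal time exactly as $k\to\infty$, for every finite-dimensional system with unbounded controls and every target. In dimension $d$, order $k=O(d^2/\delta)$ already certifies the time needed to reach the target within error $\delta$, up to a factor $1-2^{-d}$. Neither the exponent of $d$ nor that of $1/\delta$ can be lowered. We obtain a corresponding result for the simulation of a target Hamiltonian. We also show that a SWAP between the ends of an $N$-site hopping chain, controlled at one end, takes time at least $(N-1)^2/(32J)$. The previous symmetry bounds for this gate grow as $\sqrt N$.

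*Keywords:* quantum speed limit, quantum control, higher-order symmetries, semidefinite programming

## 1. Introduction

Every quantum operation has to finish before noise spoils it. On many platforms the external fields are strong, while the couplings that generate entanglement or transport are weak and fixed. The duration of a gate then has a floor which no pulse shaping can remove. A pulse found by optimization bounds this floor from above. To know that the pulse is nearly optimal, one needs a matching lower bound.

Such bounds go back to Mandelstam and Tamm [1]. With a drift and unbounded controls, exact minimal times are known for special systems, such as two locally controlled qubits [2, 3]. For general systems there are lower bounds from operators that commute with the controls [4–6] and from the distance to an uncontrollable system [7].

Wiedmann and Burgarth [8] derived target-dependent bounds from linear and quadratic symmetries, the objects that decide reachability [9]. Their bounds involve a perturbation of the drift that restores the symmetry. Lujan, Wiedmann and Burgarth [10] recently optimized this perturbation by semidefinite programming and the symmetry by a non-convex search. Even then the bound for a CNOT gate is less than half the true time. These results leave open how much symmetries can say about the minimal time.

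We show that they determine it. We drop the perturbation, allow any number of copies, and constrain the rate of symmetry breaking from one side only. This gives an increasing sequence of speed limits. Its first two members are at least as large as the bounds of [8, 10], and its limit is the minimal time.

The proof draws on several earlier ideas.

- Optimal control problems are dual to Hamilton–Jacobi inequalities [11]. This underlies the moment and sum-of-squares hierarchies [12–14], which have also been used to certify quantum control times [15].
- Commutator seminorms in the infinite-dimensional regular representation recover the Carnot–Carathéodory distance [16].
- Compressions to finitely many representations approximate invariant metrics on compact groups [17].
- A unitary can be estimated to error $\delta$ from $O(d^2/\delta)$ uses [18], even in parallel [19].

To our knowledge, the completeness of finite-order symmetries for the control time is new, as are the upper and lower bounds on the required order. The upper bound does not depend on the Hamiltonians. It holds although the control time is in general neither a metric nor continuous.

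Section 2 fixes the setting and Section 3 derives the main results, with technical steps in the appendices. Section 4 shows that high orders are necessary. Section 5 treats two examples, and Section 6 concludes.

## 2. Setup

Let $\mathcal H=\mathbb C^d$ with $d\ge2$, and let $U(t)$ be the propagator of

$$H(t)=H_d+\sum_j f_j(t)H_j .$$

The finitely many controls $f_j$ are real and piecewise continuous, with no amplitude bound. We assume nothing about the dynamical Lie algebra. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.

Gates are compared up to a global phase, using $\operatorname{dist}(U,V)=\min_\alpha\|U-e^{i\alpha}V\|$. Let $T_{\rm ex}(V)\in[0,\infty]$ be the infimum of the times $t\geq 0$ at which some control gives $U(t)=V$ up to a phase. Define

$$T_\delta(U)=\inf\{T_{\rm ex}(V):\operatorname{dist}(U,V)<\delta\},\qquad T(U)=\sup_{\delta>0}T_\delta(U).$$

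Thus $T_\delta(U)$ is the time needed to implement $U$ within error $\delta$. As in [2], the *minimal time* $T(U)$ is the time needed to implement $U$ to arbitrary accuracy. It is the largest lower semicontinuous function below $T_{\rm ex}$, so no lower bound on $T_{\rm ex}$ that is continuous in the target can exceed it.

We study the two tasks posed in [8]:

1. Implement a given unitary $U$. The relevant time is $T(U)$.
2. Implement any unitary in the orbit of a Hamiltonian $H_s$. The relevant time is $T_{\rm sim}(H_s)=\sup_{t\ge0}T(e^{-iH_st})$.

For an operator $X$ on $\mathcal H$, let $X^{(k)}$ be the sum of $k$ copies of $X$, each acting on one factor of $\mathcal H^{\otimes k}$. A *symmetry of order $k$* is a Hermitian operator $S$ on $\mathcal H^{\otimes k}$ with $[H_j^{(k)},S]=0$ for every control Hamiltonian $H_j$. Orders one and two are the linear and quadratic symmetries. We write

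$$S_U=(U^\dagger)^{\otimes k}\,S\,U^{\otimes k},\qquad \Gamma(S)=i[H_d^{(k)},S].$$

We call a symmetry *admissible* if $\Gamma(S)\le\mathbb 1$. The drift can then raise its expectation value at no more than unit rate, but may lower it faster. The central quantity of this paper is

$$B_k(U)=\sup\{\lambda_{\max}(S_U-S): S\text{ is an admissible symmetry of order }k\}. \tag{1}$$

For comparison, the bound of [8] for task 1 is

$$T_{\rm ex}(U)\ge\frac{\|[U^{\otimes k},S]\|_F}{2k\,\|S\|_F\,\|\Delta H\|},\qquad k=1,2, \tag{2}$$

where the Hermitian perturbation $\Delta H$ satisfies $[(H_d+\Delta H)^{(k)},S]=0$.

## 3. Main results

We begin with a target unitary. Ehrenfest's theorem shows that (1) is a speed limit.

**Lemma 1.** *For all $k$ and $U$, we have $B_k(U)\le B_{k+1}(U)\le T(U)$.*

**Proof.** The first inequality follows from $S\mapsto S\otimes\mathbb 1$. If $S$ is admissible, the controls drop out of its equation of motion:

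$$\frac{d}{dt}S_{U(t)}=\Gamma(S)_{U(t)}\le\mathbb 1 .$$

Hence $\lambda_{\max}(S_V-S)\le T_{\rm ex}(V)$ for all $V$. The left side is continuous in $V$, so it is also at most $T(V)$. ∎

Rescaling $\pm S$ gives, for any symmetry not conserved by the drift,

$$B_k(U)\ge\frac{\|[U^{\otimes k},S]\|}{\|[H_d^{(k)},S]\|}. \tag{3}$$

For $k=1$, bounds of this type appear in [5, 6]. Next we show that no choice of $S$ and $\Delta H$ in (2) does better than $B_k$.

**Lemma 2.** *The right side of (2) is at most $B_k(U)$.*

**Proof.** Let $S=\sum_i s_iP_i$ be the spectral decomposition. Put $Y=U^{\otimes k}$ and $\mu=\max_i\|[Y,P_i]\|$. Then

$$\|[Y,S]\|_F^2=\sum_{i\ne j}(s_i-s_j)^2\|P_iYP_j\|_F^2\le2\sum_i s_i^2\Big(\|P_iY(\mathbb 1-P_i)\|_F^2+\|(\mathbb 1-P_i)YP_i\|_F^2\Big).$$

Both operators in the bracket have norm at most $\mu$ and rank at most $\operatorname{tr}P_i$. Therefore $\|[Y,S]\|_F\le2\mu\|S\|_F$.

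Each $P_i$ is a symmetry and commutes with $(H_d+\Delta H)^{(k)}$. Hence

$$\|[H_d^{(k)},P_i]\|=\|[\Delta H^{(k)},P_i-\tfrac12\mathbb 1]\|\le k\|\Delta H\|.$$

The operators $\pm P_i/(k\|\Delta H\|)$ are thus admissible, and $B_k(U)\ge\mu/(k\|\Delta H\|)$. ∎

The main step is a converse to Lemma 1. We build an observable that estimates a gate from $k$ parallel uses and reports the control time of the estimate. This observable will turn out to be an admissible symmetry.

Let $\mathcal P_n\subset L^2(\mathrm U(d))$ be the space of homogeneous polynomials of degree $n$ in the entries of $g^\dagger$, where $g\in \mathrm U(d)$ and the measure is the normalized Haar measure. It carries the unitary representation $(\rho(V)\psi)(g)=\psi(V^\dagger g)$. We need two facts about this space, which are proved in Appendices A and B.

**Lemma 3.** *Let $0<\varepsilon\le1$ and let $m\ge d$ be an integer. For some $n\le64\,dm/\varepsilon$ there is a unit vector $\varphi\in\mathcal P_n$ with*

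$$\int_{\operatorname{dist}(g,\mathbb 1)\ge\varepsilon}|\varphi(g)|^2\,dg\le2^{-m-1}.$$

The scaling $d^2/\varepsilon$ is that of parallel unitary estimation [19]. We give a direct proof with the explicit tail bound needed here.

**Lemma 4.** *Let $\nu\ge128d^2$ and $n\le\nu$. There are integers $b$ and $k_0\le\frac{19}{15}\nu+2d$, and an isometry $W:\mathcal P_n\to\mathcal H^{\otimes k_0}$, such that for all $V\in\mathrm U(d)$*

$$V^{\otimes k_0}W=(\det V)^{2b}\,W\rho(V).$$

With these we construct one symmetry that works for all targets at once.

**Lemma 5.** *Let $0<\delta\le1$, let $m\ge d$ be an integer, and let $k\ge164\,dm/\delta$. There is a unit vector $\Phi\in\mathcal H^{\otimes k}$, depending only on $d,\delta,m,k$, with the following property. For every control system and every $\Lambda>0$, there is an admissible symmetry $S$ of order $k$ such that*

$$\langle\Phi|S_U-S|\Phi\rangle\ge\min\{T_\delta(U),\Lambda\}-2^{-m}\Lambda\qquad\text{for all }U\in \mathrm U(d). \tag{4}$$

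**Proof.** Take $\varphi$ and $n$ from Lemma 3 with $\varepsilon=\delta/2$. Take $W$ from Lemma 4 with $\nu=128\,dm/\delta$. Then $k_0\le164\,dm/\delta$. It suffices to treat $k=k_0$, since we can tensor $S$ with the identity and $\Phi$ with any unit vector.

Define $w(g)=\min\{T_{\delta/2}(g),\Lambda\}$. The sets $\{w<c\}$ are open, so $w$ is measurable. It has two properties.

(i) Let $H=H_d+\sum_jc_jH_j$ with real constants $c_j$, and let $t\ge0$. Appending a constant pulse shows that $w(e^{-iHt}g)\le w(g)+t$.

(ii) If $\operatorname{dist}(g,\mathbb 1)<\delta/2$, then $w(g)=0$. By the triangle inequality, also $w(Ug)\ge\min\{T_\delta(U),\Lambda\}$.

Define a Hermitian operator $S$ on $\mathcal H^{\otimes k}$ by its quadratic form,

$$\langle x|S|x\rangle=\int w(g)\,|(W^\dagger x)(g)|^2\,dg .$$

Lemma 4 and the invariance of the Haar measure give

$$\langle x|S_V-S|x\rangle=\int\big(w(Vg)-w(g)\big)\,|(W^\dagger x)(g)|^2\,dg. \tag{5}$$

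By (i) and $\|W^\dagger x\|\le\|x\|$, we get $S_{e^{-iHt}}-S\le t\,\mathbb 1$. Dividing by $t$ and letting $t\to0$ yields

$$\Gamma(S)+\sum_jc_j\,i[H_j^{(k)},S]\le\mathbb 1\qquad\text{for all real }c_j.$$

Each $c_j$ can be arbitrarily large and of either sign, so every commutator $[H_j^{(k)},S]$ vanishes. What remains is $\Gamma(S)\le\mathbb 1$. Thus $S$ is an admissible symmetry.

Finally, put $x=\Phi=W\varphi$ and $V=U$ in (5). Let $p\le2^{-m-1}$ be the weight of $|\varphi|^2$ on the set $\operatorname{dist}(g,\mathbb 1)\ge\delta/2$. On this set $w(Ug)-w(g)\ge-\Lambda$, and on its complement (ii) applies. Hence

$$\langle\Phi|S_U-S|\Phi\rangle\ge(1-p)\min\{T_\delta(U),\Lambda\}-p\Lambda\ge\min\{T_\delta(U),\Lambda\}-2p\Lambda .$$

This is (4). ∎

We now turn to a target Hamiltonian. The closure $\mathbb T$ of $\{e^{-iH_st}:t\ge0\}$ is a compact abelian group. Let $\overline T$ be the Haar average of $T$ over $\mathbb T$.

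**Lemma 6.** *We have $\overline T\le T_{\rm sim}(H_s)\le2\overline T$.*

**Proof.** Lower semicontinuity gives $T\le T_{\rm sim}(H_s)$ on all of $\mathbb T$, which proves the first inequality. Concatenating pulses gives $T(U)\le T(UV^\dagger)+T(V)$. For $U\in\mathbb T$, averaging over $V\in\mathbb T$ proves the second. ∎

These lemmas yield our two main theorems.

**Theorem 7.** *Consider any control system and any $U\in\mathrm U(d)$.*

*(a) For $0<\delta\le1$, every integer $m\ge d$ and every $k\ge164\,dm/\delta$,*

$$(1-2^{-m})\,T_\delta(U)\le B_k(U)\le T(U). \tag{6}$$

*(b) The minimal time is*

$$T(U)=\lim_{k\to\infty}B_k(U)=\sup_{k}\ \sup_{S}\ \frac{\lambda_{\max}\big((U^\dagger)^{\otimes k}SU^{\otimes k}-S\big)}{\lambda_{\max}\big(i[H_d^{(k)},S]\big)} .$$

*Here $S$ runs over the symmetries of order $k$, with the conventions $0/0=0$ and $c/0=\infty$ for $c>0$.*

**Proof.** The upper bound in (6) is Lemma 1. The lower bound is trivial if $T_\delta(U)=0$. Otherwise use (4) with $\Lambda=T_\delta(U)$, or with $\Lambda\to\infty$ if this time is infinite.

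Letting $m\to\infty$ and $\delta\to0$ gives the limit in (b). The quotient form follows by rescaling $S$. Both operators in it are traceless, so their largest eigenvalues are nonnegative. ∎

**Theorem 8.** *Let $H_s$ be any Hamiltonian on $\mathcal H$.*

*(a) The worst-case simulation time is*

$$T_{\rm sim}(H_s)=\lim_{k\to\infty}\ \sup_{t\ge0}B_k(e^{-iH_st}).$$

*(b) Let $\Pi$ be the orthogonal projector onto the kernel of $\operatorname{ad}_{H_s^{(k)}}$. Let $A_k$ be the supremum of $\lambda_{\max}(\Pi S-S)$ over admissible symmetries of order $k$. Then $A_k$ is nondecreasing in $k$, and*

$$\lim_{k\to\infty}A_k\le T_{\rm sim}(H_s)\le2\lim_{k\to\infty}A_k .$$

**Proof.** Part (a) follows from Theorem 7 by exchanging two suprema.

For (b), monotonicity follows from $S\mapsto S\otimes\mathbb 1$. Since $\Pi S=\int_{\mathbb T}S_V\,dV$, Lemma 1 gives $A_k\le\overline T$. The operator $S$ and the vector $\Phi$ in (4) do not depend on the target, so we may average (4) over $\mathbb T$. This gives

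$$A_k\ge\int_{\mathbb T}\min\{T_\delta(V),\Lambda\}\,dV-2^{-m}\Lambda\qquad\text{for }k\ge164\,dm/\delta.$$

Let $k$ and $m$ tend to infinity, and then let $\delta\to0$ and $\Lambda\to\infty$. Monotone convergence gives $\lim_kA_k=\overline T$. Now apply Lemma 6. ∎

The simulation bounds of [8] are lower estimates of the supremum of (2) over the orbit of $H_s$. By Lemma 2, the terms $k=1,2$ of Theorem 8(a) are at least as large.

## 4. Discussion

Wiedmann and Burgarth asked for bounds that do not depend on a choice of symmetry [8]. Optimizing (2) over $S$ is a non-convex problem [10]. Lemma 5 gives a convex replacement. For its fixed vector $\Phi$, the problem

$$\text{maximize }\ \langle\Phi|S_U-S|\Phi\rangle\quad\text{subject to}\quad[H_j^{(k)},S]=0,\quad i[H_d^{(k)},S]\le\mathbb 1 \tag{7}$$

is a semidefinite program in the Hermitian matrix $S$. Its value obeys both inequalities in (6). With any other unit vector and at any order, (7) is still a valid speed limit.

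The matrices in (7) have size $d^k$, so Theorem 7 does not give an efficient algorithm. Since quadratic symmetries decide reachability, one might hope that a low order also fixes the time up to a constant. The next theorem rules this out.

**Theorem 9.** *(a) For every sufficiently large $d$, there are a fully controllable system and a target $U$ such that*

$$T_{1/4}(U)\ge\frac{d}{60\sqrt{\ln d}},\qquad B_k(U)\le4\sqrt{\ln(2d^k)}\quad\text{for all }k.$$

*In particular, $B_k(U)\ge\frac12T_{1/4}(U)$ requires $k+1\ge\big(d/(480\ln d)\big)^2$.*

*(b) There are a fully controllable system with $d=3$ and a constant $c>0$ with the following property. For every $0<\delta\le1/10$, there is a target $U$ for which $B_k(U)\ge\frac12T_\delta(U)$ requires $k\ge c/\delta$.*

**Proof.** Part (a) is proved in Appendix C.

For (b), take $H_d=|1\rangle\langle2|+|2\rangle\langle3|+\text{h.c.}$ and $H_1=|1\rangle\langle1|$. These generate $\mathfrak u(3)$, so $T_*=\sup_VT(V)$ is finite [20]. Let $U=e^{2i\delta H_d}$, a short step backwards in time.

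For a gate $V$, put $\psi=V|3\rangle$ and $y(V)=\operatorname{Im}(\bar\psi_2\psi_3)$. Along any trajectory $\dot\psi_3=-i\psi_2$, which implies $|\psi_3|\ge\cos t$ for $t\le\pi/2$. Using also $\dot\psi_2=-i(\psi_1+\psi_3)$, we find

$$\dot y=\operatorname{Re}(\bar\psi_1\psi_3)+|\psi_3|^2-|\psi_2|^2\ge\cos2t-\sin t\ge0\qquad\text{for }t\le\pi/6.$$

Thus $y\ge0$ up to time $\pi/6$. For the target, with $s=2\sqrt2\,\delta$,

$$y(U)=-\frac{\sin s\,(1+\cos s)}{2\sqrt2}<-\delta.$$

The function $y$ is the expectation value of an operator of norm $1/2$, so $|y(U)-y(V)|\le\operatorname{dist}(U,V)$. It follows that $T_\delta(U)\ge\pi/6$.

Now let $S$ be admissible. Lemma 1, applied to $V$ and $V^\dagger$, gives $\|S_V-S\|\le T_*$. The Haar average $\bar S$ of $S_V$ therefore satisfies $\|S-\bar S\|\le T_*$, and it commutes with $U^{\otimes k}$. Hence

$$\|S_U-S\|=\|[U^{\otimes k}-\mathbb 1,\,S-\bar S]\|\le2k\,\|U-\mathbb 1\|\,T_*\le4\sqrt2\,k\delta\,T_*.$$

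Comparing this with $\pi/12$ proves (b). ∎

Each of the two exponents in $k=O(d^2/\delta)$ is therefore optimal. We have not shown that one family of systems needs the full product $d^2/\delta$. Part (a) and Lemma 2 also show that (2), however well optimized, can fall short of the true time by a factor $\Omega(d/\ln d)$.

For fully controllable systems, $T$ and $T_{\rm ex}$ agree outside a meagre set of targets. This follows from a standard accessibility argument (compare [6]). Let $C_t$ be the closure of $\{T_{\rm ex}\le t\}$, and let $U$ be an interior point of $C_t$. By Krener's theorem [21], for each $\varepsilon>0$ the gates that can be steered to $U$ within time $\varepsilon$ contain nonempty open sets arbitrarily close to $U$. Such a set meets $\{T_{\rm ex}\le t\}$, so $T_{\rm ex}(U)\le t$. Consequently, $T(U)<T_{\rm ex}(U)$ forces $U$ to lie on the nowhere dense boundary of some $C_t$ with rational $t$.

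## 5. Application to physical example systems

We revisit two examples studied in both [8] and [10]. Besides (3), we use the Mandelstam–Tamm argument [1] for rank-one symmetries, in a form that keeps track of the phase. Let $\angle(x,y)=\arccos\operatorname{Re}\langle x|y\rangle$ be the geodesic distance between unit vectors.

**Lemma 10.** *Let the unit vector $\phi\in\mathcal H^{\otimes k}$ be annihilated by all $H_j^{(k)}$. For real $E$, put $\sigma=\|(H_d^{(k)}-E)\phi\|$. Then, for all controls,*

$$\angle\big(\phi,\ e^{-iEt}\,(U(t)^\dagger)^{\otimes k}\phi\big)\le\sigma t.$$

**Proof.** The second vector equals $\phi$ at $t=0$. Its derivative is $ie^{-iEt}(U(t)^\dagger)^{\otimes k}(H_d^{(k)}-E)\phi$, which has norm $\sigma$. ∎

### 5.1. CNOT gate with local controls

Take two qubits with $H_d=gZ_1Z_2$, $g>0$, and full local control. For the CNOT gate, (2) gives $0.354/g$ in [8] and $0.373/g$ after the numerical optimization in [10].

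Label the qubits of a second copy by $3,4$. Let $\phi$ be the product of singlets on the pairs $(1,3)$ and $(2,4)$. The controls annihilate $\phi$, and $|\phi\rangle\langle\phi|$ is proportional to the symmetry used in [8]. Moreover, $H_d^{(2)}\phi=2gZ_1Z_2\phi$, which is orthogonal to $\phi$.

The CNOT gate is locally equivalent to $e^{-i\pi Z_1Z_2/4}$. Two copies of that gate map $\phi$ to the orthogonal vector $-iZ_1Z_2\phi$. Thus (3) gives $B_2\ge1/(2g)$. Lemma 10 with $E=0$ and $\sigma=2g$ gives

$$T(\mathrm{CNOT})\ge\frac{\pi}{4g},$$

which is the known exact value [3].

### 5.2. SWAP gate on an end-controlled chain

Let $\mathcal H=\mathbb C^N$, $J>0$ and

$$H_d=J\sum_{j=1}^{N-1}\big(|j\rangle\langle j+1|+|j+1\rangle\langle j|\big),\qquad H_1=|1\rangle\langle1|.$$

The target SWAP exchanges $|1\rangle$ and $|N\rangle$ and fixes all other sites. The bound of [8] for this gate grows as $\sqrt N/J$, and [10] improves it by a factor of about $2.5$. The hardest gates on this chain need time $\Omega(N^2/J)$ [7], and [8] names the SWAP as a candidate for such a gate.

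The position operator $\sum_jj|j\rangle\langle j|$ in (3) already gives $B_1\ge(N-1)/(2J)$, which reflects the time to cross the chain. A stronger obstruction is that the SWAP must undo the phases which the drift creates in the interior.

**Theorem 11.** *For $N\ge4$,*

$$T(\mathrm{SWAP})\ge T_{1/50}(\mathrm{SWAP})\ge\frac{(N-1)^2}{32J},\qquad T_{1/2}(\mathrm{SWAP})\ge\frac{(N-1)^2}{60J}.$$

**Proof.** Suppose $\|U(t)^\dagger-e^{i\alpha}\,\mathrm{SWAP}\|<\delta\le1/2$. Then $|\langle N|U(t)|N\rangle|<1/2$. Lemma 10 with $\phi=|N\rangle$, $E=0$ and $\sigma=J$ shows that $Jt>\pi/4$. We can therefore choose $q\in(0,\pi)$ with

$$2Jt\,(1-\cos q)=\pi. \tag{8}$$

Put $L=N-1$ and relabel the sites as $x=0,\dots,L$. For $p\in\{0,q\}$, define

$$\phi_p(x)=\sqrt{\frac{8}{3L}}\ \sin^2\!\Big(\frac{\pi x}{L}\Big)\,e^{ipx},\qquad E_p=2J\cos p.$$

Appendix D shows that these are unit vectors, and that $\sigma_p=\|(H_d-E_p)\phi_p\|$ satisfies

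$$\sigma_p^2\le J^2\Big(\frac{16\pi^4}{3L^4}+\frac{16\pi^2}{3L^2}\sin^2p\Big). \tag{9}$$

Both vectors vanish at the two ends. The control therefore annihilates them and the SWAP fixes them, so $\|U(t)^\dagger\phi_p-e^{i\alpha}\phi_p\|<\delta$. By Lemma 10 and the triangle inequality, the distance from $\alpha-E_pt$ to $2\pi\mathbb Z$ is at most $\sigma_pt+2\arcsin(\delta/2)$. By (8), the two numbers $\alpha-E_pt$ differ by exactly $\pi$. Hence

$$\pi\le(\sigma_0+\sigma_q)\,t+4\arcsin(\delta/2).$$

Equation (8) also gives $\sin^2q\le2(1-\cos q)=\pi/(Jt)$. With $\tau=Jt/L^2$, inequality (9) then implies

$$\pi\le\sqrt{520}\,\tau+\sqrt{520\,\tau^2+166\,\tau}+4\arcsin(\delta/2).$$

For $\delta=1/50$ and $\tau\le1/32$, the right side is less than $3.100+0.041<\pi$. For $\delta=1/2$ and $\tau\le1/60$, it is less than $2.09+1.02<\pi$. Both cases are impossible. ∎

Pulse optimization for a closely related swap on an end-controlled spin chain succeeded with durations proportional to $(N-1)^2$ [22]. This suggests that the exponent in Theorem 11 is optimal, but we do not prove a matching upper bound.

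## 6. Conclusion

With unbounded controls, the minimal time of a gate is the supremum of a ratio: how much the gate raises a symmetry of the controls, divided by how fast the drift can raise it. The symmetry bounds of [8, 10] lie below the first two levels of this formula. Order $O(d^2/\delta)$ suffices at accuracy $\delta$, and no fixed order suffices for all systems. For the hopping chain, two wave packets establish the quadratic lower bound on the SWAP time. It remains open which physically relevant systems admit nearly tight symmetries of low order, where the program (7) is small enough to solve.

## Appendix A. Proof of Lemma 3

Let $\ell=\lceil16/\varepsilon\rceil$ and

$$\varphi_*(g)=\det\big(\mathbb 1+g^\dagger+\dots+(g^\dagger)^{\ell-1}\big)^{4m}.$$

This polynomial has degree at most $4md(\ell-1)\le64\,dm/\varepsilon$. Consider the probability measure proportional to $|\varphi_*|^2dg$. By Weyl's integration formula, the eigenphases $\theta_i\in[-\pi,\pi]$ have joint density proportional to

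$$\prod_iu(\theta_i)^{8m}\prod_{i<j}|e^{i\theta_i}-e^{i\theta_j}|^2,\qquad u(\theta)=\left|\frac{\sin(\ell\theta/2)}{\ell\sin(\theta/2)}\right|.$$

Put $a=1/\ell$. We have $u(\theta)\le\pi/(\ell|\theta|)$ on $[-\pi,\pi]$, and $u(\theta)\ge2\sin(1/2)>0.95$ for $|\theta|\le a$.

Fix $\theta_2,\dots,\theta_d$. The conditional density of $\theta_1=\theta$ is proportional to $u(\theta)^{8m}Q(\theta)^2$, where $Q(\theta)=\prod_{j\ge2}|e^{i\theta}-e^{i\theta_j}|$.

We first bound the growth of $Q$. For $|s|\le a\le|\theta|$,

$$\frac{|e^{i\theta}-e^{i\theta_j}|}{|e^{is}-e^{i\theta_j}|}\le1+\frac{2|\theta|}{|e^{is}-e^{i\theta_j}|}\le1+\frac{\pi|\theta|}{r_j(s)},$$

where $r_j(s)$ is the arc distance from $s$ to $\theta_j$. The last expression decreases with $r_j(s)$. The mean of its logarithm over $s\in[-a,a]$ is therefore largest when $\theta_j=0$, and it is then at most

$$\frac1a\int_0^a\ln\frac{(1+\pi)|\theta|}{s}\,ds=\ln\big(e(1+\pi)\ell|\theta|\big)\le\ln(12\ell|\theta|).$$

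Let $G>0$ be the geometric mean of $Q$ on $[-a,a]$. Summing over $j$ gives

$$Q(\theta)\le(12\ell|\theta|)^{d-1}G\qquad\text{for }|\theta|\ge a.$$

By Jensen's inequality, the normalizing integral of the conditional density is at least $2a\,(0.95)^{8m}G^2$. Substitute $x=\ell|\theta|$ and use $\ell\varepsilon\ge16$ and $d\le m$. The conditional probability of $|\theta_1|>\varepsilon$ is then at most

$$\int_{16}^\infty\Big(\frac{\pi}{0.95\,x}\Big)^{8m}(12x)^{2m-2}\,dx\le4^{-m}\int_{16}^\infty\frac{dx}{144x^2}=\frac{4^{-m}}{2304}.$$

Here we used $12x\,(\pi/(0.95x))^4<1/2$ for $x\ge16$.

If all $|\theta_i|\le\varepsilon$, then $\operatorname{dist}(g,\mathbb 1)<\varepsilon$. By a union bound, the set $\mathcal B=\{g:\operatorname{dist}(g,\mathbb 1)\ge\varepsilon\}$ has probability at most $d\,4^{-m}/2304\le2^{-m-1}$.

Finally, split $\varphi_*=\sum_n\varphi_n$ into homogeneous parts. Both $\mathcal B$ and $\mathrm U(d)$ are invariant under $g\mapsto e^{i\alpha}g$, so parts of different degree are orthogonal over either set. Thus

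$$\sum_n\int_{\mathcal B}|\varphi_n|^2\,dg\le2^{-m-1}\sum_n\int|\varphi_n|^2\,dg .$$

At least one nonzero part satisfies this inequality on its own. Normalizing it gives $\varphi$. ∎

## Appendix B. Proof of Lemma 4

For fixed $z\in\mathcal H^{\otimes n}$, send $x\in\mathcal H^{\otimes n}$ to the function $g\mapsto\langle z|(g^\dagger)^{\otimes n}|x\rangle$. This map intertwines $V^{\otimes n}$ with $\rho(V)$, and the images of these maps span $\mathcal P_n$. Every irreducible component of $\mathcal P_n$ therefore occurs in $\mathcal H^{\otimes n}$. Consequently, $\mathcal P_n$ embeds isometrically and equivariantly in $\mathcal H^{\otimes n}\otimes\mathbb C^D$, with trivial action on $\mathbb C^D$, whenever $D\ge\dim\mathcal P_n$.

Put $y=\nu/d^2\ge128$. In this range $\log_2(e(y+1))\le y/15$, so

$$\dim\mathcal P_n\le\binom{n+d^2}{d^2}\le\big(e(y+1)\big)^{d^2}\le2^{\nu/15}.$$

We realize $\mathbb C^D$ inside further copies of $\mathcal H$. Consider the subspace of $\mathcal H^{\otimes2d}$ on which $V^{\otimes2d}$ acts as $(\det V)^2$. By Schur–Weyl duality, its dimension is the number of standard Young tableaux of shape $d\times2$. This is the Catalan number $\frac1{d+1}\binom{2d}{d}\ge2^{d-1}$.

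Take the tensor product of $b=\lceil\nu/(15(d-1))\rceil$ such subspaces. It has dimension at least $2^{\nu/15}$, and $V$ acts on it as $(\det V)^{2b}$. The total number of copies is

$$k_0=n+2db\le\nu+\tfrac{4}{15}\nu+2d.\qquad∎$$

## Appendix C. Proof of Theorem 9(a)

We use a result of Huang and Tropp [23, Theorem 1.1]. Consider a compact Riemannian submanifold of Euclidean space with Ricci curvature at least $c>0$. Let $F$ be a differentiable function from it to the Hermitian $D\times D$ matrices. Under the uniform measure,

$$\Pr\big(\|F-\mathbb EF\|\ge x\big)\le2D\,e^{-cx^2/(2v)},\qquad v=\sup\Big\|\sum_a(\partial_aF)^2\Big\|,$$

where the derivatives are taken along an orthonormal frame. For $\mathrm{SU}(d)$ with the Frobenius metric, $c=d/2$. So whenever $v\le d$,

$$\Pr\big(\|F-\mathbb EF\|\ge x\big)\le2D\,e^{-x^2/4}. \tag{10}$$

**The system.** Let the controls be the spin operators $J_x,J_y,J_z$ of spin $(d-1)/2$, and let $K$ be the group they generate. Under conjugation by $K$, the traceless Hermitian matrices split into multipole spaces of dimensions $2l+1$, for $l=1,\dots,d-1$. These are absolutely irreducible and pairwise inequivalent.

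Let $R=e^{-i\pi J_z}$. In the $l$-th space, choose $h_l$ with $Rh_lR^\dagger=-h_l$ and $\|h_l\|_F^2=(2l+1)/d$. A Hermitian combination of the components with magnetic number $\pm1$ will do. Set $H_d=\sum_lh_l$. Then $RH_dR^\dagger=-H_d$ and $\|H_d\|_F^2=(d^2-1)/d<d$.

Let $\{E_a\}$ be an orthonormal basis of the traceless Hermitian matrices. Schur orthogonality gives

$$\int_K\operatorname{tr}(E_a\kappa H_d\kappa^\dagger)\,\operatorname{tr}(E_b\kappa H_d\kappa^\dagger)\,d\kappa=\frac{\delta_{ab}}d. \tag{11}$$

In particular, the conjugates of $iH_d$ span $\mathfrak{su}(d)$, so the system is fully controllable.

**Upper bound on $B_k$.** Let $S$ be admissible and write $\mathcal D(X)=i[X^{(k)},S]$. For $\kappa\in K$, the operator $\mathcal D(\kappa H_d\kappa^\dagger)$ is unitarily equivalent to $\Gamma(S)$. The choice $\kappa=R$ gives $-\Gamma(S)\le\mathbb 1$, so $\|\Gamma(S)\|\le1$. By (11),

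$$\sum_a\mathcal D(E_a)^2=d\int_K\mathcal D(\kappa H_d\kappa^\dagger)^2\,d\kappa\le d\,\mathbb 1.$$

The derivative of $F(V)=S_V$ along $e^{-isE_a}V$ is $\mathcal D(E_a)_V$, so $v\le d$. The mean $\bar S=\mathbb EF$ commutes with every $V^{\otimes k}$, so $\|F(V)-\bar S\|=\|S-\bar S\|$ for all $V$.

Apply (10) with $D=d^k$ and $x=\|S-\bar S\|$. The left side equals one, so $x\le2\sqrt{\ln(2d^k)}$. Hence, for every $U$,

$$\|S_U-S\|\le4\sqrt{\ln(2d^k)}.$$

**Lower bound on the time.** We combine random time sampling with counting, as in [24]. Put $t=d/(60\sqrt{\ln d})$, $M=\lceil8t^2\rceil$ and $\tau=t/M$.

Suppose $T_{1/4}(U)<t$. Then some gate $V$ with $\operatorname{dist}(U,V)<1/4$ is reached before time $t$. In the interaction picture of the controls, $V=\kappa_0\tilde V$ with $\kappa_0\in K$, and $\tilde V$ is generated by $A(s)=\kappa(s)^\dagger H_d\kappa(s)$ with $\kappa(s)\in K$. Extend $A$ by zero to all of $[0,t]$.

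Divide $[0,t]$ into $M$ intervals of length $\tau$. Draw $s_i$ uniformly and independently from the $i$-th interval, and set

$$X=\kappa_0\,e^{-i\tau A(s_M)}\cdots e^{-i\tau A(s_1)}.$$

On each interval, the exact propagator and $\mathbb E\,e^{-i\tau A(s_i)}$ are contractions. Both differ from $\mathbb 1-i\int A$ by at most $\tau^2d/2$ in trace norm, because $\|A(s)A(s')\|_1\le\|H_d\|_F^2<d$. Telescoping gives

$$\|\mathbb EX-V\|_1\le M\tau^2d\le d/8.$$

Some outcome therefore has $|\operatorname{tr}V^\dagger X|\ge7d/8$, and hence $|\operatorname{tr}U^\dagger X|\ge5d/8$.

Each exponential in $X$ is either $\mathbb 1$ or $\kappa^\dagger e^{-i\tau H_d}\kappa$ with $\kappa\in K$. Replace $\kappa_0$ and each $\kappa$ by a nearest point of a fixed net in $K$ with operator-norm mesh $1/(8(2M+1))$. The resulting product $X'$ has $\|X-X'\|\le1/8$, so $|\operatorname{tr}U^\dagger X'|\ge d/2$.

A grid of Euler angles gives such a net with $O((dM)^3)$ points. For an absolute constant $C$, the number of possible $X'$ is thus at most

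$$(CdM)^{3(M+1)}=\exp\big((1+o(1))\,d^2/50\big).$$

Now let $U\in\mathrm{SU}(d)$ be Haar random and fix $X'$. The real and imaginary parts of $\operatorname{tr}U^\dagger X'$ have mean zero and $v\le d$. By (10) with $D=1$ and $x=d/\sqrt8$,

$$\Pr\big(|\operatorname{tr}U^\dagger X'|\ge d/2\big)\le4e^{-d^2/32}.$$

A union bound over $X'$ shows that $\Pr(T_{1/4}(U)<t)\to0$ as $d\to\infty$. So a target with $T_{1/4}(U)\ge t$ exists. The condition on $k$ follows from $\ln(2d^k)\le(k+1)\ln d$. ∎

## Appendix D. Details on the wave packets

Let $\chi(x)=c\sin^2(\pi x/L)$ for $0\le x\le L$, with $c^2=8/(3L)$, and let $\chi=0$ elsewhere. For $L\ge3$,

$$\sum_{x=0}^{L-1}\sin^4\frac{\pi x}L=\frac{3L}8,\qquad\sum_{x=0}^{L-1}\cos^2\frac{2\pi x}L=\sum_{x=0}^{L-1}\sin^2\frac{\pi(2x+1)}L=\frac L2.$$

The first identity shows that $\phi_p$ is normalized. Define

$$\chi_1(x)=\chi(x+1)-\chi(x-1),\qquad\chi_2(x)=\chi(x+1)+\chi(x-1)-2\chi(x).$$

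Then

$$\big((H_d-E_p)\phi_p\big)(x)=Je^{ipx}\big(\chi_2(x)\cos p+i\chi_1(x)\sin p\big).$$

Since $\chi$ is real, $\sigma_p^2\le J^2(\|\chi_2\|^2+\|\chi_1\|^2\sin^2p)$.

For $0<x<L$, we have $\chi_2(x)=2c\sin^2(\pi/L)\cos(2\pi x/L)$. At each end, $\chi_2=c\sin^2(\pi/L)$. Therefore

$$\|\chi_2\|^2=c^2(2L-2)\sin^4\frac\pi L\le\frac{16\pi^4}{3L^4}.$$

For $0\le x<L$, we have $\chi(x+1)-\chi(x)=c\sin(\pi/L)\sin(\pi(2x+1)/L)$, and this difference vanishes elsewhere. The sequence $\chi_1$ is the sum of two translates of it. Therefore

$$\|\chi_1\|^2\le4c^2\,\frac L2\,\sin^2\frac\pi L\le\frac{16\pi^2}{3L^2}.$$

This proves (9). ∎
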